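\documentclass[11pt, oneside]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\Ex{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Normal{{\mathcal N}}
\newcommand\chitilde{\tilde{\chi}}
\newcommand\dto{\overset{d}{\to}}
\newcommand\one{{\bf 1}}
\newcommand\ii{{\mathrm i}}
\newcommand\bra[1]{\langle #1 \rangle}
\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Beta}{Beta}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Random Jacobi matrices and Dirichlet processes:\\ a direct proof by integration by parts}
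\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At high temperature, the tridiagonal model of Gaussian beta ensembles tends to a semi-infinite Jacobi matrix with independent normal and chi entries. Nakano, Trinh and Trinh proved that its spectral measure is a Dirichlet process. This paper derives their theorem, including the density of the base distribution, from one integration by parts in the matrix entries. The argument uses no finite ensemble, no eigenvalue density and no limit theorem. Their general convergence theorem for measures with Dirichlet weights is proved separately by a short coupling.
\end{abstract}

\section{Introduction}

A beta ensemble of size $N$ is said to be at high temperature when its inverse temperature satisfies $\beta N \to 2c \in (0,\infty)$. The empirical distribution of the eigenvalues then has a deterministic limit, whereas the spectral measure of the tridiagonal model stays random. Nakano, Trinh and Trinh \cite{NTT} recently identified the limit of the latter as a Dirichlet process.

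The purpose of this paper is to give simpler proofs of their two main theorems. Recall from \cite{Ferguson} that a random probability measure $P$ on $\R$ is a Dirichlet process with base distribution $\rho$ and scaling parameter $c$, written $P \sim \DP(\rho,c)$, if
\[
	(P(A_1),\dots,P(A_k)) \sim \Dir(c\rho(A_1),\dots,c\rho(A_k))
\]
whenever the Borel sets $A_1,\dots,A_k$ partition $\R$. A coordinate with parameter zero is understood to vanish. We write $\bra{\mu,f} = \int f\,d\mu$. As in \cite{NTT}, random probability measures $\xi_N$ converge in distribution to $\xi$ if $\bra{\xi_N,f} \dto \bra{\xi,f}$ for all bounded continuous $f$.

We first describe the Gaussian case. Consider a Jacobi matrix
\[
	J = \begin{pmatrix}
		a_1 & b_1\\
		b_1 & a_2 & b_2\\
		& \ddots & \ddots & \ddots
	\end{pmatrix}, \qquad a_n \in \R,\ b_n > 0.
\]
If $J$ is finite, or if $\sum_n 1/b_n = \infty$, then exactly one probability measure $\mu$ satisfies
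\begin{equation}\label{spectral}
	\bra{\mu,f} = f(J)(1,1) \quad \text{for all polynomials } f
\end{equation}
\cite[Corollary 3.8.9]{Simon}. It is called the spectral measure of $J$. Let $\chitilde_{2s}$ be the distribution on $(0,\infty)$ with density proportional to $b^{2s-1}e^{-b^2}$. The Dumitriu--Edelman model \cite{DE} of Gaussian beta ensembles is the $N\times N$ Jacobi matrix $H_N$ with independent entries $a_n \sim \Normal(0,1)$ and $b_n \sim \chitilde_{(N-n)\beta}$. When $\beta N \to 2c$, its entries converge in distribution to the independent entries of
\begin{equation}\label{Hc}
	H_c \sim \begin{pmatrix}
		\Normal(0,1) & \chitilde_{2c}\\
		\chitilde_{2c} & \Normal(0,1) & \chitilde_{2c}\\
		& \ddots & \ddots & \ddots
	\end{pmatrix}.
\end{equation}
Here the $b_n$ are i.i.d., so $\sum_n 1/b_n = \infty$ almost surely, and $H_c$ has a spectral measure $\nu_c$. Finally, let $\rho_c$ be the measure of associated Hermite polynomials \cite{AW}, which has density
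\begin{equation}\label{rho}
	\rho_c(x) = \frac{\Gamma(c)}{c\sqrt{2\pi}}\,\frac{e^{-x^2/2}}{|u(x)|^2},
	\qquad u(z) = \int_0^\infty t^{c-1}e^{-t^2/2+\ii zt}\,dt.
\end{equation}
It is known to be the limit of the empirical distribution of $H_N$ \cite{ABG} and the mean of $\nu_c$ \cite{DS}. Neither fact will be assumed.

The following are Theorems 1.1 and 1.2 of \cite{NTT}.

\begin{theorem}\label{thm:general}
Fix $c>0$. For every $N$, let $\lambda_1,\dots,\lambda_N$ be real random variables, and let $(w_1,\dots,w_N) \sim \Dir(c/N,\dots,c/N)$ be independent of them. If $L_N = N^{-1}\sum_{i=1}^N \delta_{\lambda_i}$ converges weakly, in probability, to a probability measure $\rho$, then $sp_N = \sum_{i=1}^N w_i\delta_{\lambda_i}$ converges in distribution to $\DP(\rho,c)$.
\end{theorem}

\begin{theorem}\label{thm:main}
For every $c>0$, we have $\nu_c \sim \DP(\rho_c,c)$. In particular, $\nu_c$ is almost surely discrete, and it is distributed as a measure whose atoms form an i.i.d.\ sequence with law $\rho_c$.
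\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in \cite{NTT}. It first obtains Theorem~\ref{thm:general} from the Markov--Krein relation for Dirichlet means and the uniqueness theorem for that relation. It then combines this with the Dumitriu--Edelman theorem on the joint law of the eigenvalues and weights of $H_N$, with the convergence of $L_N$ to $\rho_c$, and with a passage to the limit from $H_N$ to $H_c$. Our proof of Theorem~\ref{thm:main} needs none of these five ingredients.

The idea is as follows. For each polynomial $f$ there is a first order differential operator $D$ in the entries of $H_c$ such that
\[
	D\bra{\nu_c,g} = \bra{\nu_c,fg} - \bra{\nu_c,f}\bra{\nu_c,g}.
\]
Integrating $D$ by parts produces a telescoping sum. Its far end is independent of the test function $\Phi$, and what is left is
\[
	\Ex[D\Phi] = c\,\Ex\big[\Phi\cdot(\bra{\nu_c,f} - \Ex\bra{\nu_c,f})\big].
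\]
For indicator functions, this identity is the recursion for the moments of a Dirichlet distribution. For $f(x) = 1/(z-x)$, it yields the density~\eqref{rho}. As for Theorem~\ref{thm:general}, we realize $sp_N$ and its limit as images of the same Dirichlet process under two quantile functions.

Several parts of the argument have antecedents. The operators $D$ are the vector fields of the Toda hierarchy, and Lemma~\ref{lem:toda} is a classical computation going back to Flaschka \cite{Flaschka} and Moser \cite{Moser}. The law~\eqref{Hc} is the thermal equilibrium of the Toda lattice \cite{Spohn}, whose two-sided version is invariant under the hierarchy \cite[Corollary 1]{KXZ}. Identities characterizing Dirichlet processes appear in Handa's work on quasi-invariance \cite{Handa} and in \cite{DSL}, and the recursion that we reach is that of the P\'olya urn \cite{BM}. The relation between $\rho_c$ and the normal law, and the Wronskian computation of the density, are also known \cite{ABG, AW, MP}. The step that appears to be new is the integration by parts on the half-line (Lemma~\ref{lem:parts}) as a means of finding the law of $\nu_c$. Theorem~\ref{thm:general} is close to the continuity of $\DP(\rho,c)$ in $\rho$, due to Sethuraman and Tiwari \cite{ST}. Our proof of it does not use their result. It adapts Kingman's device \cite{Kingman} of taking the weights to be increments of a single process.

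Section~\ref{sect:parts} establishes the identity, and Section~\ref{sect:main} deduces Theorem~\ref{thm:main}. Section~\ref{sect:general}, which is independent of them, proves Theorem~\ref{thm:general}. Section~\ref{sect:classical} recovers the statements of \cite{NTT} on the three classical ensembles.

\section{Spectral measures and integration by parts}\label{sect:parts}

In this section and the next, write $H = H_c$ and $\nu = \nu_c$, and let $\rho(A) = \Ex[\nu(A)]$ be the mean measure, as yet unidentified. Put
\[
	\Cov_\nu(f,g) = \bra{\nu,fg} - \bra{\nu,f}\bra{\nu,g}.
\]

\begin{proposition}\label{prop:key}
Let $f,g_1,\dots,g_k \in L^2(\rho)$, with the $g_j$ real, and set $X = (\bra{\nu,g_1},\dots,\bra{\nu,g_k})$. If $\phi\colon\R^k\to\C$ is a bounded $C^1$ function with bounded gradient, then
\begin{equation}\label{key}
	\sum_{j=1}^k \Ex\Big[\frac{\partial\phi}{\partial x_j}(X)\Cov_\nu(f,g_j)\Big]
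	= c\,\Ex\big[\phi(X)(\bra{\nu,f}-\bra{\rho,f})\big].
\end{equation}
\end{proposition}

\begin{example}
For $k=1$ and $f(x)=g_1(x)=x$, the identity reads $\Ex[\phi'(a_1)b_1^2] = c\,\Ex[a_1\phi(a_1)]$. Since $\Ex[b_1^2]=c$, this is Gaussian integration by parts.
\end{example}

Fix a real polynomial $f$ and let $F=f(H)$. This is a symmetric band matrix commuting with $H$, and $F(m,n)$ is a polynomial in the variables $a_l,b_l$ with $|l-n|\le\deg f$. All matrices below are band matrices, so their products involve only finite sums. For $n\ge1$, set
\[
	d_n = F(n,n),\quad e_n = b_nF(n,n+1),\quad
	\partial_n = \frac{\partial}{\partial a_n},\quad
	\theta_n = \frac{b_n}{2}\frac{\partial}{\partial b_n},
\]
and let $b_0=e_0=0$. Define
\[
	D = \sum_{n\ge1}D_n,\qquad
	D_n = e_n(\partial_n-\partial_{n+1}) + (d_{n+1}-d_n)\theta_n.
\]
The operator $D$ will act only on functions of finitely many entries, for which the sum is finite.

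\begin{lemma}\label{lem:toda}
For every polynomial $g$, we have $D\bra{\nu,g} = \Cov_\nu(f,g)$.
\end{lemma}

\begin{proof}
Write $F=T+T^\top$ with $T$ lower triangular, and let $K=HT-TH$. Then $K-K^\top = HF-FH=0$, and $K(n,m)=0$ for $m>n+1$. Thus $K$ is symmetric and tridiagonal. Its entries are
\[
	K(n,n) = e_n-e_{n-1} = Da_n,\qquad
	K(n,n+1) = \tfrac12 b_n(d_{n+1}-d_n) = Db_n,
\]
that is, $DH=HT-TH$. By the Leibniz rule, $DG=GT-TG$ for $G=g(H)$. The first row of $T$ is $(d_1/2,0,0,\dots)$, and so
\[
	DG(1,1) = (GF-GT^\top-TG)(1,1) = (GF)(1,1)-d_1G(1,1).
\]
By \eqref{spectral}, this is the assertion.
\end{proof}

\begin{lemma}\label{lem:parts}
Let $\Phi$ be a $C^1$ function of finitely many entries of $H$ which, together with its gradient, has at most polynomial growth. Then
\[
	\Ex[D\Phi] = c\,\Ex\big[\Phi\cdot(\bra{\nu,f}-\bra{\rho,f})\big].
\]
\end{lemma}

\begin{proof}
For any function $U$ of this kind, integration by parts against the densities $e^{-a^2/2}$ and $b^{2c-1}e^{-b^2}$ gives
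\begin{equation}\label{one-dim}
	\Ex[\partial_nU] = \Ex[a_nU],\qquad \Ex[\theta_nU] = \Ex[(b_n^2-c)U].
\end{equation}
There is no boundary term at $b=0$, because $b^{2c}$ vanishes there.

Next, $\partial_me_n=\theta_nd_m$ for all $m,n\ge1$. Indeed, by linearity we may take $f(x)=x^r$, and then, as $H$ is symmetric, both sides equal
\[
	b_n\sum_{i+j=r-1}H^i(n,m)H^j(m,n+1).
\]
Hence the coefficients of $D_n$ can be moved inside the derivatives,
\[
	D_n\Phi = (\partial_n-\partial_{n+1})(e_n\Phi)+\theta_n\big((d_{n+1}-d_n)\Phi\big),
\]
and \eqref{one-dim} yields
\begin{equation}\label{one-term}
	\Ex[D_n\Phi] = \Ex\Big[\Phi\cdot\big\{(a_n-a_{n+1})e_n+(b_n^2-c)(d_{n+1}-d_n)\big\}\Big].
\end{equation}

Now the $(n,n+1)$ entry of $HF=FH$, multiplied by $b_n$, says that
\[
	(a_n-a_{n+1})e_n+b_n^2(d_{n+1}-d_n) = h_n-h_{n-1},
\]
where $h_n=b_nb_{n+1}F(n,n+2)$ and $h_0=0$. The expression in braces in \eqref{one-term} is therefore $R_n-R_{n-1}$, with $R_n=h_n-cd_{n+1}$. Sum over $1\le n\le M$. For $M$ large, $D\Phi=\sum_{n\le M}D_n\Phi$, while $\Phi$ and $R_M$ depend on disjoint sets of entries. By independence,
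\[
	\Ex[D\Phi] = \Ex[\Phi]\,\Ex[R_M]-\Ex[\Phi R_0].
\]
The case $\Phi=1$ shows that $\Ex[R_M]=\Ex[R_0]$. Since $R_0=-c\bra{\nu,f}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\rm\ref{prop:key}]
By linearity we may assume that $f$ is real. If $f$ and the $g_j$ are polynomials, apply Lemma~\ref{lem:parts} to $\Phi=\phi(X)$, and compute $D\Phi$ by the chain rule and Lemma~\ref{lem:toda}. This gives \eqref{key}.

We claim that polynomials are dense in $L^2(\rho)$. The entry $H^{2r}(1,1)$ is a sum of at most $9^r$ products of $2r$ entries, so H\"older's inequality gives
\[
	\bra{\rho,x^{2r}} \le 9^r\max(\Ex[a_1^{2r}],\Ex[b_1^{2r}]) \le 9^r(c+2r)^r.
\]
Thus $\int\cosh(tx)\,d\rho(x)<\infty$ for all $t$. If $h\in L^2(\rho)$ is orthogonal to all polynomials, then the Fourier transform of $h\,d\rho$ is entire, with zero Taylor series at the origin. Hence $h=0$, which proves the claim.

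Approximate $f$ and the $g_j$ by real polynomials in the norm $\|\cdot\|$ of $L^2(\rho)$. By the Cauchy--Schwarz inequality,
\[
	\Ex|\bra{\nu,g}|\le\|g\|,\qquad \Ex|\Cov_\nu(f,g)|\le\|f\|\,\|g\|.
\]
So $X$, $\bra{\nu,f}$ and the covariances converge in $L^1(\Prob)$. The factors involving $\phi$ are uniformly bounded and converge in probability. Therefore \eqref{key} passes to the limit.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

We make two substitutions in \eqref{key}. The first shows that $\nu\sim\DP(\rho,c)$, and the second that $\rho=\rho_c$.

\begin{proof}[Proof of Theorem~\rm\ref{thm:main}]
Let $A_1,\dots,A_k$ be a Borel partition of $\R$, and take $g_j=\one_{A_j}$ and $f=\one_{A_i}$. Then $X_j=\nu(A_j)$ and $\Cov_\nu(f,g_j)=(\delta_{ij}-X_i)X_j$. Let $\phi$ agree near $[0,1]^k$ with a monomial $x^m=x_1^{m_1}\cdots x_k^{m_k}$ of degree $|m|$. Equation~\eqref{key} becomes
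\[
	m_i\Ex[X^m]-|m|\,\Ex[X_iX^m] = c\,\Ex[X_iX^m]-c\rho(A_i)\Ex[X^m],
\]
that is,
\[
	\Ex[X_iX^m] = \frac{c\rho(A_i)+m_i}{c+|m|}\,\Ex[X^m].
\]
By induction, $\Ex[X^m]=\prod_j(c\rho(A_j))_{m_j}/(c)_{|m|}$, where $(s)_n=s(s+1)\cdots(s+n-1)$. These are the moments of $\Dir(c\rho(A_1),\dots,c\rho(A_k))$, and a bounded random vector is determined in law by its moments. Hence $\nu\sim\DP(\rho,c)$.

Next, fix $z$ with $\im z>0$, and take $k=1$ and
\[
	g_1(x)=x,\qquad f(x)=\frac1{z-x},\qquad \phi(x)=(z-x)^{-c},
\]
with the principal branch. Then $X=a_1$ and $\Cov_\nu(f,g_1)=(z-a_1)\bra{\nu,f}-1$. The terms of \eqref{key} containing $\bra{\nu,f}$ cancel, leaving
\[
	\Ex[(z-a_1)^{-c-1}] = S(z)\,\Ex[(z-a_1)^{-c}],\qquad S(z):=\int_\R\frac{d\rho(x)}{z-x}.
\]
Since $e^{-t^2/2}=\Ex[e^{-\ii ta_1}]$, the entire function $u$ in \eqref{rho} satisfies $u(z)=\Gamma(c)e^{\ii\pi c/2}\,\Ex[(z-a_1)^{-c}]$. Consequently,
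\begin{equation}\label{stieltjes}
	cS(z)u(z)=-u'(z),\qquad \im z>0.
\end{equation}
Integrating $\frac{d}{dt}(t^ce^{-t^2/2+\ii zt})$ over $(0,\infty)$ gives $u''+zu'+cu=0$. On the real line, $W=\im(u'\bar u)$ therefore solves $W'=-xW$, and by the duplication formula,
\[
	W(0)=2^{c-3/2}\,\Gamma\Big(\frac{c+1}2\Big)\Gamma\Big(\frac c2\Big)=\sqrt{\frac\pi2}\,\Gamma(c).
\]
Thus $W(x)=\sqrt{\pi/2}\,\Gamma(c)e^{-x^2/2}$, and in particular $u$ has no real zero. By \eqref{stieltjes}, $S$ extends continuously to the real line, and the Stieltjes inversion formula shows that $\rho$ has density
\[
	-\frac1\pi\im S(x)=\frac{W(x)}{\pi c\,|u(x)|^2}=\rho_c(x).
\]
This proves that $\nu_c\sim\DP(\rho_c,c)$.

The last sentence of the theorem is a property of every Dirichlet process. Namely, by \cite{Sethuraman}, $\DP(\rho_c,c)$ is the law of $\sum_{i\ge1}V_i\prod_{j<i}(1-V_j)\,\delta_{Y_i}$, where the variables $V_i\sim\Beta(1,c)$ and $Y_i\sim\rho_c$ are all independent.
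\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sect:general}

Here $\rho$ is the limit of $L_N$. For $0<t<1$, let $q(t)=\inf\{x:\rho((-\infty,x])\ge t\}$ be its quantile function, and let $q_N$ be that of $L_N$. On the interval $((i-1)/N,i/N]$, the function $q_N$ equals the $i$th smallest of $\lambda_1,\dots,\lambda_N$.

\begin{proof}[Proof of Theorem~\rm\ref{thm:general}]
Let $P_0$ be a Dirichlet process with scaling parameter $c$ and uniform base distribution on $(0,1)$, independent of the $\lambda_i$. The map $q$ sends the uniform distribution to $\rho$, so by definition the image $P$ of $P_0$ under $q$ is $\DP(\rho,c)$. The $P_0$-masses of the $N$ intervals above have the law $\Dir(c/N,\dots,c/N)$, which is invariant under permutations. Conditioning on the $\lambda_i$, we see that the image $P_N$ of $P_0$ under $q_N$ has the law of $sp_N$. For a bounded continuous $f$, independence gives
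\begin{equation}\label{coupling}
\begin{split}
	\Ex|\bra{P_N,f}-\bra{P,f}|
	&\le \Ex\bra{P_0,|f\circ q_N-f\circ q|}\\
	&= \int_0^1\Ex|f(q_N(t))-f(q(t))|\,dt.
\end{split}
\end{equation}

Let $t$ be a continuity point of $q$, and choose $x<q(t)<y$, arbitrarily close to $q(t)$, which are not atoms of $\rho$. Then $\rho((-\infty,x])<t<\rho((-\infty,y])$. With probability tending to one, the same inequalities hold for $L_N$, and they force $x<q_N(t)\le y$. Hence $q_N(t)\to q(t)$ in probability for all but countably many $t$. By bounded convergence, the right hand side of \eqref{coupling} tends to zero, and so $\bra{sp_N,f}\dto\bra{P,f}$.
\end{proof}

\section{The three classical beta ensembles}\label{sect:classical}

Both theorems are now proved. To pass between the finite matrix models and their limits, we use a standard argument, which is also given in \cite[Remark 4.2]{NTT}.

\begin{lemma}\label{lem:entries}
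Let $J_N$ be $N\times N$ random Jacobi matrices whose entries converge in finite-dimensional distributions to those of a semi-infinite Jacobi matrix $J$ with $\sum_n1/b_n=\infty$ almost surely. Then the spectral measure of $J_N$ converges in distribution to that of $J$.
\end{lemma}

\begin{proof}
Extend the sequence of entries of $J_N$ by zeros. By Skorokhod's representation theorem, we may assume that all entries converge almost surely. By \eqref{spectral}, so do all moments of the spectral measures. The limit is determined by its moments, so the measures converge weakly, almost surely.
\end{proof}

\subsection{The Gaussian case}

Theorem~\ref{thm:main} and Lemma~\ref{lem:entries} give the following, still without any information on the eigenvalues of $H_N$.

\begin{corollary}
As $N\to\infty$ with $\beta N\to2c$, the spectral measure of $H_N$ converges in distribution to $\DP(\rho_c,c)$.
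\end{corollary}

\subsection{The Laguerre and Jacobi cases}

Let $\beta=2c/N$ and $c_n=(N-n)\beta/2$, and fix $\alpha,a,b>0$. Both models have the form $J_N=BB^\top$, where $B$ is lower bidiagonal with diagonal $s_1,\dots,s_N$ and subdiagonal $t_1,\dots,t_{N-1}$. In the Laguerre case, the variables $s_n\sim\chitilde_{2(\alpha+c_n)}$ and $t_n\sim\chitilde_{2c_n}$ are independent. In the Jacobi case, $s_n=\sqrt{p_n(1-q_{n-1})}$ and $t_n=\sqrt{q_n(1-p_n)}$, with $q_0=0$ and independent variables
\[
	p_n\sim\Beta(c_n+a,c_n+b),\qquad q_n\sim\Beta(c_n,c_{n+1}+a+b).
\]
Replacing every $c_n$ by $c$ defines semi-infinite matrices $J_{\alpha,c}$ and $J_{a,b,c}$, respectively.

For these two models we quote the same two results as \cite{NTT}. First, the weights of the spectral measure of $J_N$ have the law $\Dir(\beta/2,\dots,\beta/2)$ and are independent of the eigenvalues \cite{DE,KN}. Second, the empirical distribution of the eigenvalues converges weakly, almost surely, to a probability measure, namely the associated Laguerre measure $\rho_{\alpha,c}$ of \cite{TT-Laguerre} or the associated Jacobi measure $\rho_{a,b,c}$ of \cite{TT-Jacobi}.

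\begin{corollary}
The spectral measures of $J_{\alpha,c}$ and $J_{a,b,c}$ have the laws $\DP(\rho_{\alpha,c},c)$ and $\DP(\rho_{a,b,c},c)$, respectively. Each is the limit in distribution of the spectral measures of the corresponding $J_N$.
\end{corollary}

\begin{proof}
The off-diagonal entries $s_nt_n$ of the semi-infinite matrix are i.i.d.\ in the first case and at most one in the second. Hence Lemma~\ref{lem:entries} applies, and Theorem~\ref{thm:general} identifies the limit.
\end{proof}

\end{document}
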